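\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\capa}{cap}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[Values of the information ratio]{On the possible values of the information ratio in secret sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an access structure on a finite set of participants, and let $\sigma(\Gamma)$ be its optimal information ratio, the infimum over all perfect secret sharing schemes of the size of the largest share relative to the secret. We study which real numbers occur as $\sigma(\Gamma)$, and in particular whether they must be rational. We show that for every real number $\alpha$ computable in polynomial time there are integers $u,v$ and an access structure with $\sigma(\Gamma)=(\alpha+u)/v$. Thus the ratio can be algebraic of any degree, or transcendental. The lower bound holds for arbitrary schemes, and it is approached by linear schemes over any finite field. The proof adapts an idea from the study of marginals of shift-invariant measures: finitely many local rules which run a Turing machine can force an irrational frequency.
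\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of participants, and let $\Gamma$ be an access structure on $P$, that is, a non-empty family of non-empty subsets of $P$ which is closed under taking supersets. The members of $\Gamma$ are called qualified. A (perfect) secret sharing scheme for $\Gamma$ consists of jointly distributed random variables with finite range: a secret $S$ with $H(S)>0$, and a share for each participant. The shares of a qualified set must determine $S$, and the shares of an unqualified set must be independent of $S$. Denoting a participant and its share by the same symbol, the \emph{optimal information ratio} is
\[
\sigma(\Gamma)=\inf\ \max_{x\in P}\frac{H(x)}{H(S)},
\]
where the infimum is over all schemes for $\Gamma$. We fix a finite field $\F$ throughout. A scheme is linear if the secret and the shares are $\F$-linear functions of a uniformly distributed vector, and the infimum over linear schemes is denoted $\lambda(\Gamma)$. For background see \cite{Beimel}.

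The number $\sigma(\Gamma)$ is the basic measure of the cost of sharing a long secret, but it has been determined only in special cases. For example, it has the form $2-1/c$, with $c$ an integer, when the minimal qualified sets are the edges of a tree \cite{CT}, and it equals $d/2$ for the cube of dimension $d\ge2$ \cite{Cube}. In every case known to us the value is rational, and so is every lower bound given by the usual method, which is to solve a linear program whose constraints are information inequalities \cite{PVY,FKMP}. On the other hand Shannon's inequalities do not suffice for this method \cite{BLP}, there are infinitely many others \cite{Matus}, and the infimum need not be attained \cite{BL}. It is therefore natural to ask whether $\sigma(\Gamma)$ is always rational, or at least algebraic. To our knowledge both questions have been open, for $\lambda$ as well as for $\sigma$. We answer them in the negative.

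A real number $\alpha$ is \emph{computable in polynomial time} if some algorithm, given $k$, finds a rational within $2^{-k}$ of $\alpha$ in time polynomial in $k$. Real algebraic numbers, $e$ and $\pi$ are examples.

\begin{thm}\label{thm:main}
If $\alpha$ is computable in polynomial time, then there are an access structure $\Gamma$ and integers $u$ and $v\ge1$ such that
\[
\sigma(\Gamma)=\lambda(\Gamma)=\frac{\alpha+u}{v}.
\]
\end{thm}

\begin{cor}\label{cor:fields}
Every real number field is generated over $\mathbb{Q}$ by the optimal information ratio of some access structure, and there are access structures whose optimal information ratio is transcendental.
\end{cor}

When $\alpha$ is irrational, no linear program with rational coefficients has the value $\sigma(\Gamma)$, whichever information inequalities and auxiliary variables it uses. The construction is effective, and this has a further consequence.

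\begin{thm}\label{thm:undecidable}
No algorithm decides, given $\Gamma$ and a rational number $x$, whether $\sigma(\Gamma)\ge x$. The same holds for $\sigma(\Gamma)\le x$.
\end{thm}

The closest earlier results are undecidability theorems. K\"uhne and Yashfe \cite{KY} proved that one cannot decide whether a matroid is entropic, a property which governs the existence of ideal schemes. Li \cite{Li} proved the undecidability of network coding and of conditional independence implication, and Yashfe \cite{Yashfe} that of recognizing limits of entropy functions. These results concern exact feasibility, and do not evaluate the optimum when it exceeds the ideal one.

Our starting point is the work of Chazottes, Gambaudo, Hochman and Ugalde \cite{CGHU} on the marginals of shift-invariant measures. There a finite set of local rules singles out a face of a finite-dimensional convex set, and rules which simulate a Turing machine force irrational frequencies on that face. In one dimension, a measure which is only locally invariant is extended to a Markov chain. We use both ideas, with entropies in place of frequencies. Two new difficulties arise. First, a good scheme has no reason to lie on the face where the rules hold exactly, so breaking them must be made to cost more than it gains. Second, irrational dimensions tend to give some sets of participants partial information about the secret, which a perfect scheme forbids.

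To state the intermediate results we need some notation. A function $h$ on the subsets of a finite set $J$ is \emph{almost entropic} if it is a limit of functions $B\mapsto H(X_j:j\in B)$. We write $h(A\mid B)=h(A\cup B)-h(B)$. Two known facts will be used.
\begin{enumerate}
\item[(E1)] The almost entropic functions form a closed convex cone \cite{ZY97}. In particular, if $h$ is almost entropic then so is $h(\,\cdot\mid B)$, since a conditional entropy is an average of entropies.
\item[(E2)] If $h$ is almost entropic then so is $B\mapsto h(B)-\sum_{j\in B}h(j\mid J\setminus\{j\})$, by a theorem of Mat\'u\v{s} and Csirmaz \cite{MC}. Hence so is $B\mapsto h(B)-t|B|$, provided $t\le h(j\mid J\setminus\{j\})$ for all $j$.
\end{enumerate}
Given a block length $L$ and a family of linear maps on a common vector space, we denote by $\rk$ their joint rank divided by $L$. Evaluating the maps at a uniform vector shows that $\rk$ is almost entropic.

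A \emph{demand system} on $J$ is a non-empty set $\mathcal D$ of pairs $(j,N)$ with $j\in J$ and $N\subseteq J\setminus\{j\}$. Let
\[
\tau(\mathcal D)=\inf\{h(J)\,:\,h\text{ almost entropic, }h(j\mid N)\ge1\text{ for all }(j,N)\in\mathcal D\}.
\]
A \emph{linear solution} is a family of linear maps $D_j:\F^\Delta\to\F^L$ with $\rk(D_j\mid D_N)=1$ for all $(j,N)\in\mathcal D$. Its cost is $\Delta/L$, and the infimum of the costs is $\tau_{\lin}(\mathcal D)$. This is a block version of the minrank parameter of index coding \cite{BBJK}. Clearly $\tau\le\tau_{\lin}\le|J|$. The next theorem deals with the second difficulty: it embeds every demand system, without loss, in a perfect access structure.

\begin{thm}\label{thm:reduction}
From a demand system $\mathcal D$ one can construct an access structure $\Gamma$ and positive integers $u,v$ such that
\[
\frac{\tau(\mathcal D)+u}{v}\le\sigma(\Gamma)\le\lambda(\Gamma)\le\frac{\tau_{\lin}(\mathcal D)+u}{v}.
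\]
\end{thm}

Local rules are more easily written as functional dependencies. A \emph{specification} is a finite set of variables together with the following data. One variable $Y$ is the objective. Every other variable $U$ has a positive integer capacity $\capa(U)$, and some of these variables are called sources. Finally there is a non-empty list of dependencies $U\leftarrow\mathcal V$, where $\mathcal V$ is a set of variables and $U\notin\mathcal V\cup\{Y\}$. The capacity of a set is the sum of the capacities of its members. For $\delta\ge0$, a \emph{$\delta$-solution} is an almost entropic function $h$ on the variables with
\[
h(U)\le\capa(U)+\delta,\qquad h(\text{sources})\ge\capa(\text{sources})-\delta,\qquad h(U\mid\mathcal V)\le\delta
\]
for all $U\ne Y$ and all dependencies. The specification has \emph{value $\beta$ with constant $\Lambda$} if the following hold.
\begin{enumerate}
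\item[(V1)] Every $\delta$-solution satisfies $h(Y)\ge\beta-\Lambda\delta$.
\item[(V2)] For every $\varepsilon>0$ there are a block length $L$ and linear maps on $\F^{\capa(\text{sources})L}$, one for each variable, such that the sources are the coordinate blocks, each $U\ne Y$ takes values in $\F^{\capa(U)L}$, $\rk(Y)\le\beta$, and $\rk(U\mid\mathcal V)\le\varepsilon$ for all dependencies.
\end{enumerate}
It is essential that the loss in (V1) is linear in $\delta$. This is what overcomes the first difficulty, once the objective has been given a small enough weight.

\begin{prop}\label{pro:dilution}
From a specification with value $\beta$ and constant $\Lambda$, and an integer $M\ge\max\{\Lambda,\beta,1\}$, one can construct a demand system $\mathcal D$ and an integer $R$ with $\tau(\mathcal D)=\tau_{\lin}(\mathcal D)=R+\beta/M$.
\end{prop}

\begin{prop}\label{pro:machine}
If $d_k\in\{1,\dots,11\}$ is computable in time polynomial in $k$, then there is a specification with value $7\sum_{k\ge0}d_k4^{-k}$.
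\end{prop}

Several devices in the proofs are borrowed. Lemma \ref{lem:chain} is the chain argument of Csirmaz \cite{Csirmaz}, and the averaging of schemes in Section \ref{sec:reduction} is Stinson's decomposition technique \cite{Stinson}. The masks in Section \ref{sec:dilution} follow Effros, El Rouayheb and Langberg \cite{EEL}. Representing a linear map $T$ by a variable $X'-TX$ is the usual device of von Staudt constructions, as in \cite{KY}. In information theory, the Markov extension amounts to iterating the copy lemma \cite{ZY98,Matus}. Exponentially small weights are used to sum the errors of infinitely many relations, in a different setting, by Mehta, Slofstra and Zhao \cite{MSZ}.

In outline, then, a Turing machine which writes the digits of $\alpha$ is turned into a specification, the specification into a demand system, and the demand system into an access structure, and each step changes the optimum only by a rational affine map. The integers $u,v$ and the number of participants are very large. We do not determine the set of all optimal information ratios, and it would be interesting to know whether an irrational ratio can occur when the minimal qualified sets are the edges of a graph.

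\section{Proof of Theorem \ref{thm:reduction}}\label{sec:reduction}

\subsection{The access structure}

Add a new index $0$ to $J$, and put $J_0=J\cup\{0\}$ and $n=|J_0|$. There are two kinds of participants, keys and helpers. The keys will hold the largest shares.

The \emph{main keys} are $c$ and $a_j,b_j$ for $j\in J_0$. There are $k=2n+1$ of them. We write $V_j=\{a_j,b_j\}$ and $V_B=\bigcup_{j\in B}V_j$. There are also $m$ \emph{spare keys}, where $m$ is a large integer to be chosen below. A \emph{team} is a set consisting of one or two spare keys and at most one main key. The number of teams is
\[
F=(k+1)\,m(m+1)/2 .
\]
The helpers are $y_j,y_j'$ for $j\in J_0$, $t_\kappa$ for $\kappa\in\mathcal D$, and $z_e$ for each team $e$. A set is qualified if it contains one of the following sets.
\begin{enumerate}
\item $V_j\cup\{c\}$, for $j\in J_0$.
\item $\{a_j,y_j\}$, $\{a_j,y_j'\}$ or $\{b_j,y_j'\}$, for $j\in J_0$.
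\item $V_j\cup\{t_\kappa\}$ or $\{a_i,t_\kappa\}$, for $\kappa=(j,N)\in\mathcal D$ and $i\in J\setminus(N\cup\{j\})$.
\item $\{t_\kappa,t_{\kappa'}\}$, for $\kappa\ne\kappa'$.
\item $e\cup\{z_e\}$, for a team $e$.
\end{enumerate}
We prove the theorem with $u=F+3n+1$ and $v=m+k$, the number of keys.

\subsection{The lower bound}

Fix any scheme for $\Gamma$, and measure entropy in units of $H(S)$.

\begin{lem}\label{lem:chain}
Let $U,K\subseteq P$, let $x_1,\dots,x_\ell\in P$ and $T_1,\dots,T_\ell\subseteq K$, and put $U_i=U\cup\{x_1,\dots,x_i\}$. Suppose that $U_\ell$ and the sets $U_{i-1}\cup T_i$ are unqualified, and that the sets $U_i\cup T_i$ are qualified. Then
\[
I(K;x_1,\dots,x_\ell\mid U,S)\ge\ell .
\]
\end{lem}

\begin{proof}
Expanding $I(T_i;x_i,S\mid U_{i-1})$ in two ways gives
\[
I(T_i;x_i\mid U_{i-1},S)=I(T_i;x_i\mid U_{i-1})+I(T_i;S\mid U_i)-I(T_i;S\mid U_{i-1}).
\]
The three terms on the right are non-negative, equal to $1$ and equal to $0$, respectively. Hence $I(K;x_i\mid U_{i-1},S)\ge1$. Now sum over $i$.
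\end{proof}

Let $\mathcal K$ be the set of keys and $Z$ the set of helpers $z_e$. The lemma with $U=\emptyset$, $x_1=c$ and $T_1=V_j$ gives $H(V_j\mid c,S)\le H(a_j)+H(b_j)-1$. Therefore
\[
H(\mathcal K\mid S)\le\sum_{x\in\mathcal K}H(x)-n .
\]
Next list the teams in order of non-increasing size, so that no team contains an earlier one. The lemma with $U=\emptyset$, with the teams as the $T_i$ and their helpers as the $x_i$, gives $I(\mathcal K;Z\mid S)\ge F$. Putting $g(B)=H(V_B\mid Z,S)$ for $B\subseteq J_0$, we obtain
\begin{equation}\label{eq:total}
\sum_{x\in\mathcal K}H(x)\ge n+F+g(J_0).
\end{equation}

Adding $Z$ to a set without spare keys does not change whether it is qualified. So the lemma applies, with $K=V_j$, to each line of the following table, where $j=0$ in the second line and $\kappa=(j,N)\in\mathcal D$ in the third.
\[
\begin{array}{l|l|l|l}
U & x_1,x_2,\dots & T_1,T_2,\dots & \text{conclusion}\\ \hline
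Z\cup V_{J_0\setminus\{j\}} & y_j,\ y_j' & \{a_j\},\ \{b_j\} & g(j\mid J_0\setminus\{j\})\ge2\\
Z & c,\ y_0,\ y_0' & V_0,\ \{a_0\},\ \{b_0\} & g(0)\ge3\\
Z\cup V_{N\cup\{0\}} & t_\kappa,\ y_j,\ y_j' & V_j,\ \{a_j\},\ \{b_j\} & g(j\mid N\cup\{0\})\ge3
\end{array}
\]
By (E1), (E2) and the first line, $f(B)=g(B)-2|B|$ is almost entropic. By the second line $f(0)\ge1$. By the third, the almost entropic function $f(\,\cdot\mid0)$ meets all the demands, so $f(J\mid0)\ge\tau(\mathcal D)$. Thus $g(J_0)\ge2n+1+\tau(\mathcal D)$. By \eqref{eq:total}, one of the $v$ keys has entropy at least $(\tau(\mathcal D)+u)/v$.

\subsection{The upper bound}

Take a linear solution $(D_j)$ of cost $\Delta/L\le|J|$, and put $D_0=0$. We share a secret $s\in\F^L$ twice, with independent randomness: once for the sets (1)--(4), and once for the sets (5). By linearity, to prove that an unqualified set $A$ learns nothing it is enough to find, for each $s$, values of the randomness for which all the shares of $A$ vanish.

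\emph{The first sharing.} Choose $\xi\in\F^\Delta$ and $\eta,\phi_j,\psi_j\in\F^L$ uniformly and independently, and put $E_j=\eta+D_j(\xi)$. The shares are
\[
\begin{aligned}
c&=(\eta,\xi), & a_j&=(\phi_j,\ s+\psi_j+E_j), & b_j&=\psi_j,\\
y_j&=s+\phi_j, & y_j'&=(s+\phi_j,\ s+\psi_j), & t_{(j,N)}&=\big(E_j,\ (s+\phi_i)_{i\in J\setminus(N\cup\{j\})}\big).
\end{aligned}
\]
In addition, for each pair of helpers $t_\kappa,t_{\kappa'}$, one receives a fresh uniform vector and the other receives its sum with $s$. Each of the sets (1)--(4) recovers $s$.

Let $A$ be unqualified. It contains at most one $t_\kappa$, so its additional vectors can be made to vanish. Put $C=\{i:V_i\subseteq A\}$. We first choose $\eta,\xi$ so that $E_i=-s$ for $i\in C$, so that the share of $c$ vanishes if $c\in A$, and so that $E_j=0$ if $t_{(j,N)}\in A$.
\begin{itemize}
\item[-] If $c\in A$ then $C=\emptyset$, and we take $\eta=0$, $\xi=0$.
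\item[-] If $A$ contains neither $c$ nor any $t_\kappa$, we take $\eta=-s$, $\xi=0$.
\item[-] If $c\notin A$ and $t_{(j,N)}\in A$, then $C\subseteq N\cup\{0\}$ by (3). We take $\eta=-s$, and $\xi$ with $D_j(\xi)=s$ and $D_i(\xi)=0$ for $i\in N$. Such a $\xi$ exists because $\rk(D_j\mid D_N)=1$.
\end{itemize}
Next put $\phi_i=0$ if $a_i\in A$, and $\phi_i=-s$ otherwise. By (2) and (3), $A$ does not hold both $\phi_i$ and $s+\phi_i$. Finally put $\psi_i=0$ if $b_i\in A$, put $\psi_i=-s-E_i$ if $A\cap V_i=\{a_i\}$, and put $\psi_i=-s$ if $A\cap V_i=\emptyset$. In the first two cases $y_i'\notin A$, so all the shares of $A$ vanish.

In units of $L$, this sharing gives a main key $x$ a share of size $s_x\le n$, and these sizes sum to $3n+1+\Delta/L$. Each helper receives at most $n+|\mathcal D|$.

\emph{The second sharing.} Choose for each team $e$ an \emph{owner} $x(e)\in e$ such that $e^-=e\setminus\{x(e)\}$ is empty or a team. Give the owner a fresh uniform vector $\rho_e\in\F^L$. Define $\pi_\emptyset=0$ and $\pi_e=\pi_{e^-}+\rho_e$, and give $s+\pi_e$ to $z_e$. By induction the members of $e$ together know $\pi_e$, so the sets (5) recover $s$.

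If $A$ is unqualified, put $\rho_e=-s$ when $e^-\subseteq A$ and $x(e)\notin A$, and $\rho_e=0$ otherwise. The keys in $A$ then hold zero vectors. By induction $\pi_e=0$ if $e\subseteq A$ and $\pi_e=-s$ if not. Since $z_e\in A$ implies $e\not\subseteq A$, the helpers in $A$ hold zero vectors too.

\emph{Balancing the keys.} Whichever owners are chosen, the average size of the share of a key, over both sharings, is
\[
\bar s=(u+\Delta/L)/v .
\]
As $m\to\infty$ we have $\bar s\sim(k+1)m/2$, uniformly in $\Delta/L\le|J|$, and $k\ge5$. So we can fix $m$, depending only on $\mathcal D$, such that $\bar s\ge n+|\mathcal D|$ and such that, for every main key $x$,
\[
\theta_x=(\bar s-m-s_x)\Big/\binom m2\ \in[0,1].
\]
Now choose the owners at random, writing $r,r'$ for spare keys and $x$ for a main key. A team $\{r\}$ or $\{r,r'\}$ is owned by a uniformly chosen member, and $\{x,r\}$ is owned by $x$. A team $\{x,r,r'\}$ is owned by $x$ with probability $\theta_x$, and otherwise by $r$ or $r'$ with equal probability. All these choices are permitted. Each main key has expected share size $s_x+m+\theta_x\binom m2=\bar s$. The spare keys have equal expected sizes by symmetry, so these equal $\bar s$ too.

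The probabilities are rational, so they are the exact frequencies in some finite list of choices of owners. Share an independent secret block for each entry of the list. This is a linear scheme for $\Gamma$ whose ratio is at most $\bar s$. Letting $\Delta/L$ tend to $\tau_{\lin}(\mathcal D)$ completes the proof. $\square$

\section{From specifications to demand systems}\label{sec:dilution}

In this section we prove Proposition \ref{pro:dilution}. A demand bounds a conditional entropy from below, whereas capacities and dependencies are upper bounds. We obtain the latter by demanding that enough room be left in the total. If the total exceeds an integer, the excess must not be available for breaking the rules, so we fill it with a piece of the objective of a second copy of the system.

For disjoint sets $A,B$ of indices, to \emph{require that $A$ be free over $B$} means to order $A$ and demand each of its elements given $B$ and the preceding elements. These demands imply $h(A\mid B)\ge|A|$, and a linear family meets them exactly when $\rk(A\mid B)=|A|$.

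Put $\capa(Y)=M$. Let $E$ be a set of indices consisting of the following disjoint parts:
\begin{itemize}
\item[-] a set $\widetilde U$ of $\capa(U)$ indices for each variable $U$, with $\widetilde Y=\{\widetilde Y_1,\dots,\widetilde Y_M\}$;
\item[-] a set $W_\varphi$ of $\capa(U)$ indices for each dependency $\varphi=(U\leftarrow\mathcal V)$;
\item[-] indices $Z_1,\dots,Z_M$.
\end{itemize}
Write $\widetilde{\mathcal V}=\bigcup_{V\in\mathcal V}\widetilde V$ and $O_i=\{\widetilde Y_i,Z_i\}$, and let $\Omega$ consist of all the $W_\varphi$ and all the $Z_i$. A \emph{test} is one of the following sets $B\subseteq E$, each with a bound $r_B$:
\[
\begin{aligned}
B&=\widetilde U, & r_B&=\capa(U) &&\text{for }U\ne Y,\\
B&=\widetilde U\cup\widetilde{\mathcal V}\cup W_\varphi,\quad & r_B&=\capa(U)+\capa(\mathcal V) &&\text{for }\varphi=(U\leftarrow\mathcal V).
\end{aligned}
\]
Let $E'$ be a second copy of $E$, whose parts are marked with primes. Put
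\[
R=1+2\capa(\text{sources})+2\sum_U\capa(U),
\]
and let $J$ consist of $E$, $E'$ and further indices $G_1,\dots,G_R$. We make the following requirements, and also those obtained by exchanging the two copies.
\begin{enumerate}
\item For each dependency, $\widetilde{\mathcal V}\cup W_\varphi$ is free over $E'$.
\item The union of the sets $\widetilde U$, for $U$ a source, is free over $\Omega\cup E'$.
\item Each $\{Z_i\}$ is free over $E'$.
\item For each test $B$ and each $i$, $\{G_1,\dots,G_{R-r_B-1}\}$ is free over $B\cup O_i'$.
\end{enumerate}

\emph{The lower bound.} Let $h$ meet these demands. Let $\delta$ be the maximum of $h(B)-r_B$ over the tests of both copies. By (1) we have $\delta\ge0$, and by symmetry we may assume that the maximum is attained by a test $B\subseteq E$.

Assign to each variable $U$ the set $\widetilde U'$. Then $h(\,\cdot\mid\Omega'\cup E)$ is a $\delta$-solution of the specification. Indeed, the capacity bounds follow from the tests $\widetilde U'$, and the bound for the sources follows from (2). For a dependency, its test and (1) give $h(\widetilde U'\mid\widetilde{\mathcal V}'\cup W_\varphi')\le\delta$, and further conditioning preserves this. By (V1) there is an $i$ with
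\[
h(\widetilde Y_i'\mid\Omega'\cup E)\ge(\beta-\Lambda\delta)/M .
\]
Using (3) we get $h(O_i'\mid B)\ge1+(\beta-\Lambda\delta)/M$. Hence, by (4),
\[
h(J)\ge(r_B+\delta)+\Big(1+\frac{\beta-\Lambda\delta}{M}\Big)+(R-r_B-1)\ge R+\frac\beta M,
\]
because $M\ge\Lambda$.

\emph{The upper bound.} Take linear maps as in (V2), and replace them by the direct sum of $M$ copies. The new block length, again called $L$, can be made as large as we wish by further direct sums. Now $Y=(Y_1,\dots,Y_M)$ with $\rk(Y_i)\le\beta/M\le1$, so we may regard each $Y_i$ as a map to $\F^L$.

For each variable $U$ enlarge the domain by a new block of coordinates $Z_U\in\F^{\capa(U)L}$, and write $Z_Y=(Z_1,\dots,Z_M)$. For each dependency $\varphi=(U\leftarrow\mathcal V)$ choose a linear map $f_\varphi$ with $\rk(U-f_\varphi(\mathcal V))\le\varepsilon$. Put
\[
\widetilde U=U+Z_U,\qquad W_\varphi=Z_U-f_\varphi(Z_{\mathcal V}),
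\]
and cut these maps into blocks of length $L$, one for each index. Define $E'$ in the same way on an independent copy of the domain.

Requirements (1) and (3) hold because each block involves a new mask. Requirement (2) holds because $\Omega$ is a function of the masks. The identity
\[
\widetilde U-f_\varphi(\widetilde{\mathcal V})-W_\varphi=U-f_\varphi(\mathcal V)
\]
shows that $\rk(B)\le r_B+\varepsilon$ for every test, and also $\rk(O_i')\le1+\beta/M$.

The two domains together have dimension $(R-1)L$. Add unused coordinates to reach the dimension $\Delta=\lceil(R+\beta/M+\varepsilon)L\rceil$. Each $B\cup O_i'$ then leaves codimension at least $(R-r_B-1)L$. So each of the finitely many requirements (4) holds for all maps $G_1,\dots,G_R$ outside the zero set of a non-zero polynomial, and over a large enough extension of $\F$ they can be met simultaneously. Regarding the resulting maps as $\F$-linear multiplies $\Delta$ and $L$ by the same factor. Letting $L\to\infty$ and $\varepsilon\to0$ gives $\tau_{\lin}(\mathcal D)\le R+\beta/M$. $\square$

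\section{A proof of Proposition \ref{pro:machine} based on local rules}\label{sec:machine}

\subsection{Words and moves}

Fix a Turing machine with a single one-sided tape which works in rounds $k=0,1,2,\dots$. In round $k$ it computes $d_k$ and arranges that exactly the cells $1,\dots,k$ carry a mark. It ends the round on cell $0$, in a state which records $d_k$ and is entered only at the ends of rounds. The time $t_k$ at which this happens can be bounded by a polynomial in $k$. We assume that cell $0$ holds a fixed end marker, that the machine starts there on an otherwise empty tape in a state which it never re-enters, and that it never writes the blank symbol.

Encode the configuration at time $t$ as a sequence $w^t=(w^t_0,w^t_1,\dots)$ over a finite alphabet. A letter records the content of a cell, and the state if the head is there. An empty cell without the head has the letter $\circ$, called blank. The letters of cell $0$ occur in no other cell, and are called \emph{initial}. Thus $w^0=\star\circ\circ\cdots$ for a letter $\star$ which occurs only here, and $w^{t_k}$ begins with a letter $\vdash_{d_k}$, where $\vdash_1,\dots,\vdash_{11}$ occur only at the ends of rounds. The $w^t$ are distinct, since the machine is deterministic and never cycles. Using a new letter $\bullet$ and new initial letters $\diamond$ and $\triangleright$, we also define the counters
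\[
\gamma^0=\diamond\circ\circ\cdots,\qquad\gamma^k=\triangleright\bullet^k\circ\circ\cdots\quad(k\ge1).
\]
A \emph{word} is one of the sequences $w^t$ or $\gamma^k$. The non-blank letters of a word $w$ form an initial segment, whose length is denoted $|w|$. Note that $|w^t|\le t+1$.

A \emph{local rule} is a pair of maps $f_0,f$ from triples of letters to letters, with $f(\circ,\circ,\circ)=\circ$. It acts by
\[
(Fw)_0=f_0(w_0,w_1,w_2),\qquad(Fw)_j=f(w_{j-1},w_j,w_{j+1})\quad(j\ge1).
\]
There is a local rule $F_1$ with $F_1w^t=w^{t+1}$. There is also a local rule $F_2$ with
\[
F_2w^{t_k}=F_2\gamma^{k+1}=\gamma^k;
\]
it reads off the marks of a configuration, and deletes the last $\bullet$ of a counter.

A \emph{move} consists of a local rule $F$, a list $\theta_1,\dots,\theta_p$ of initial letters, and a number $q\in\{1,2\}$. It \emph{applies} to words $\omega_1,\dots,\omega_p$, with result $\omega'$, if each $\omega_i$ begins with $\theta_i$ and $F\omega_i=\omega'$. We use the following finitely many moves, where $1\le d\le11$.
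\begin{enumerate}
\item[(M1)] The rule $F_1$, one initial letter of the machine other than the $\vdash_d$, and $q=1$.
\item[(M2)] The rule $F_1$, the letter $\vdash_d$, and $q=2$.
\item[(M3)] The rule $F_2$, $d$ copies of $\vdash_d$ followed by $\triangleright$, and $q=2$.
\end{enumerate}
In all cases $p+q\le14$ and $|\omega'|\le|\omega_i|+1$.

The specification will attach a mass to each word, in such a way that the total mass of $\omega_1,\dots,\omega_p$ is at most $q$ times the mass of $\omega'$. Mass then flows forward along the computation, halving in each round, and flows back along the counters, halving again. The first halving keeps the total size finite, and the second makes the errors summable.

\subsection{The specification}

Fix an integer
\begin{equation}\label{eq:N}
N\ge\sum_{k\ge0}2^{-k}\big((t_k+1)(t_k+2)+8(k+2)\big).
\end{equation}
The variables are arranged in rows $r\in\mathbb Z/14$ and columns $j\in\mathbb Z/4$. The sources are $X_{r,j}$, of capacity $N$. There are variables $K_{r,j}$ of capacity $N$, and for each letter $\theta$ variables $A^\theta_{r,j}$ of capacity $N$, except that $A^\star_{r,j}$ has capacity $N-1$. For each move there are variables $Q_{r,j}$ and $\bar Q_r$ of capacity $qN$. We omit the move from their notation, and count $\bar Q_r$ in column $0$. Finally there is the objective $Y$, which is in no column.

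We write $X_{*,j}$ for all the sources in column $j$. For a string $\mathbf s=\mathbf s_0\cdots\mathbf s_\ell$ of letters, put
\[
C_{r,j}(\mathbf s)=\big(A^{\mathbf s_0}_{r,j},\dots,A^{\mathbf s_\ell}_{r,j+\ell},\ K_{r,j+1},\dots,K_{r,j+\ell}\big).
\]
Given a move and $r$, we call $r+1,\dots,r+p$ the input rows and $r+p+1,\dots,r+p+q$ the output rows. The superscripts $\inn$ and $\out$ denote tuples taken over these rows. A triple of letters is \emph{admissible} if no blank in it is followed by a non-blank.

The dependencies are listed below, for all rows, columns, letters and moves. A tuple on the left stands for one dependency for each of its members.
\begin{enumerate}
\item[(D1)] $A^\theta_{r,j}\leftarrow X_{r,j}$; \ $K_{r,j}\leftarrow X_{r,j-1},X_{r,j}$; \ $Q_{r,j}\leftarrow X_{*,j-1},X_{*,j}$; \ $\bar Q_r\leftarrow X_{*,0}$.
\item[(D2)] $X_{r,j}\leftarrow X_{r,j-1},K_{r,j}$.
\item[(D3)] $A^\circ_{r,j}\leftarrow A^\theta_{r,j-1},K_{r,j}$, for $\theta\in\{\circ,\star\}$.
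\item[(D4)] $K^{\out}_{j+1}\leftarrow K^{\inn}_j,Q_{r,j},Q_{r,j+1}$; \ $K^{\out}_1\leftarrow\bar Q_r,Q_{r,1}$.
\item[(D5)] If $\mathbf t_1,\dots,\mathbf t_p$ are admissible triples with $f(\mathbf t_i)=\theta$ for all $i$, then
\[
A^{\theta,\out}_j\leftarrow Q_{r,j},\ C_{r+1,j-1}(\mathbf t_1),\dots,C_{r+p,j-1}(\mathbf t_p).
\]
If they are admissible, $\mathbf t_i$ begins with $\theta_i$, and $f_0(\mathbf t_i)=\theta$ for all $i$, then
\[
A^{\theta,\out}_0\leftarrow\bar Q_r,\ C_{r+1,0}(\mathbf t_1),\dots,C_{r+p,0}(\mathbf t_p).
\]
\item[(D6)] $X^{\inn}_0\leftarrow X^{\out}_0,\ \bar Q_r,\ A^{\theta_1}_{r+1,0},\dots,A^{\theta_p}_{r+p,0}$.
\item[(D7)] $X_{r,0}\leftarrow A^\diamond_{r,0},Y$.
\end{enumerate}
We show that the value is $\beta=7\sum_kd_k4^{-k}$.

\subsection{The Markov extension}

We first prove (V1). By continuity it is enough to consider a $\delta$-solution which is the entropy function of actual random variables. The constants implied by $O(\cdot)$ depend only on the number of variables.

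Let $\mathbf G_j$ be the tuple of all variables in column $j$. By (D1), the pair $\mathbf G_{j-2},\mathbf G_{j-1}$ has conditional entropy $O(\delta)$ given the sources outside column $j$. The bounds on the sources therefore give
\begin{equation}\label{eq:fresh}
H(X_{*,j}\mid\mathbf G_{j-2},\mathbf G_{j-1})\ge14N-O(\delta).
\end{equation}

We now unroll the four columns into a two-step Markov chain $(\mathbf G_j)_{j\ge0}$. The triple $\mathbf G_0,\mathbf G_1,\mathbf G_2$ keeps its original law. For $j\ge3$, draw $\mathbf G_j$ given the past according to the original conditional law of column $j\bmod4$ given the two preceding columns. By induction, any three consecutive terms have the law of the corresponding original columns. Each of (D1)--(D6) involves at most three consecutive columns, so it holds, with error at most $\delta$, wherever it fits along the chain. From now on the column index is a non-negative integer.

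By \eqref{eq:fresh} and the Markov property, the sources in columns $0,\dots,n$ have joint entropy at least $14(n+1)N-O(n+1)\delta$. Each of them has entropy at most $N+\delta$. So every set $\mathbf X$ of these sources satisfies
\begin{equation}\label{eq:independent}
H(\mathbf X)\ge|\mathbf X|N-O(n+1)\delta .
\end{equation}

For a word $w$ put $C^n_r(w)=C_{r,0}(w_0\cdots w_n)$, and define the masses
\[
\mu_r(w)=(|w|+1)N-H\big(C_r^{|w|}(w)\big),\qquad\mu(w)=\sum_{r}\mu_r(w).
\]
By (D3), appending a further blank increases the entropy of the pattern by at most $N+2\delta$. Hence for $n\ge|w|$,
\begin{equation}\label{eq:padding}
H\big(C^n_r(w)\big)\le(n+1)N-\mu_r(w)+2n\delta .
\end{equation}

\begin{lem}\label{lem:move}
If a move applies to $\omega_1,\dots,\omega_p$ with result $\omega'$, and $n$ is one more than the largest length of these $p+1$ words, then
\[
\mu(\omega_1)+\dots+\mu(\omega_p)\le q\,\mu(\omega')+O(n)\delta .
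\]
\end{lem}

\begin{proof}
Fix $r$ and put $n'=|\omega'|$. Let $\mathbf X^{\inn}$ consist of the sources in the input rows and columns $0,\dots,n$, and $\mathbf X^{\out}$ of those in the output rows and columns $0,\dots,n'$. Let $\mathbf C^{\inn}$ consist of the patterns $C^n_{r+i}(\omega_i)$, and $\mathbf C^{\out}$ of the patterns $C^{n'}_o(\omega')$ for the output rows $o$. Put $\mathbf Q=(\bar Q_r,Q_{r,1},\dots,Q_{r,n'})$. Then
\[
\begin{aligned}
H(\mathbf C^{\out}\mid\mathbf C^{\inn},\mathbf Q)&\le O(n)\delta&&\text{by (D4) and (D5)},\\
H(\mathbf X^{\out}\mid\mathbf C^{\out})&\le\textstyle\sum_o\mu_o(\omega')+O(n)\delta&&\text{by (D1) and the capacities},\\
H(\mathbf X^{\inn}\mid\mathbf X^{\out},\mathbf C^{\inn},\mathbf Q)&\le O(n)\delta&&\text{by (D6) and (D2)}.
\end{aligned}
\]
For the second line, apply $H(X\mid C)=H(X)-H(C)+H(C\mid X)$ to each output row. Together these give
\[
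H(\mathbf X^{\inn},\mathbf X^{\out})\le H(\mathbf C^{\inn})+H(\mathbf Q)+\sum_o\mu_o(\omega')+O(n)\delta .
\]
By \eqref{eq:independent}, the left side is at least $p(n+1)N+q(n'+1)N-O(n)\delta$. On the right we use \eqref{eq:padding} and $H(\mathbf Q)\le(n'+1)(qN+\delta)$. The multiples of $N$ cancel, leaving
\[
\sum_{i=1}^p\mu_{r+i}(\omega_i)\le\sum_o\mu_o(\omega')+O(n)\delta .
\]
Now sum over $r\in\mathbb Z/14$.
\end{proof}

The masses of $w^0$ and $\gamma^0$ depend only on columns $0$ and $1$, so they can be estimated in the original distribution. The capacity of $A^\star$ and (D3) give
\[
\mu(w^0)\ge14-O(\delta).
\]
By (D7) and (D2), $Y$ and the patterns $C^1_r(\gamma^0)$ determine $X_{*,0},X_{*,1}$ up to entropy $O(\delta)$. These sources have entropy at least $28N-O(\delta)$, so
\[
H(Y)\ge\mu(\gamma^0)-O(\delta).
\]
Applying Lemma \ref{lem:move} to (M1) and (M2) at each time step, we find
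\[
\mu(w^{t_k})\ge14\cdot2^{-k}-O\big((t_k+2)^2\big)\delta .
\]
Applying it to (M3) then gives
\[
2\mu(\gamma^k)\ge\mu(\gamma^{k+1})+14\,d_k2^{-k}-O\big((t_k+2)^2\big)\delta .
\]
Multiply by $2^{-k-1}$ and sum over $k<\ell$. The remainder $2^{-\ell}\mu(\gamma^\ell)$ tends to $0$, since the capacities give $|\mu(\gamma^\ell)|\le O(\ell+1)(N+\delta)$. We conclude that
\[
H(Y)\ge7\sum_kd_k4^{-k}-O\Big(\sum_k2^{-k}(t_k+2)^2\Big)\delta .
\]
The last series converges because $t_k$ grows polynomially. This proves (V1).

\subsection{The linear models}

It remains to prove (V2). Fix $\ell\ge1$ and put $L=4^\ell$. We keep only the configurations of the rounds $k<\ell$ and the counters $\gamma^k$ with $k<\ell$. Give the configurations of round $k$, up to and including $w^{t_k}$, the weight $\nu(w)=2^{-k}$, and put
\[
\nu(\gamma^k)=2^{k-1}\sum_{k\le i<\ell}d_i4^{-i}.
\]
Then $2\nu(\gamma^k)=\nu(\gamma^{k+1})+d_k2^{-k}$, where $\nu(\gamma^\ell)=0$, and $\nu(\gamma^k)\le8\cdot2^{-k}$.

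For each word $w$ let $U_w$ be a space of dimension $\nu(w)L$, and for $0\le j\le|w|$ let $U_{w,j}$ be a copy of it. By \eqref{eq:N} the direct sum of all the $U_{w,j}$ has dimension at most $NL$. Add one more summand to obtain a space $V$ of dimension exactly $NL$. Let $T:V\to V$ map $U_{w,j}$ identically onto $U_{w,j+1}$ for $j<|w|$, and vanish on the remaining summands. Let $V_\theta$ be the sum of the $U_{w,j}$ with $w_j=\theta$.

Consider a move and a word $\omega'$. Take the direct sum of the spaces $U_\omega$ over all pairs $(i,\omega)$ such that $\omega$ begins with $\theta_i$ and $F\omega=\omega'$. By the choice of $\nu$ its dimension is at most $q\dim U_{\omega'}$, so we can fix an injection of it into $U_{\omega'}^q$. The only word not covered is the last configuration $w^{t_{\ell-1}}$ in (M2), whose successor was discarded; we map its space to $0$.

Define $\Phi:V^p\to V^q$ by applying these maps position by position. Thus $U_{\omega,j}$ in the $i$-th factor is mapped to $U^q_{\omega',j}$, or to $0$ if $j>|\omega'|$, and $\Phi$ vanishes on all other summands. Letting $T$ act on each factor, we have
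\begin{equation}\label{eq:commute}
T\Phi T=T^2\Phi .
\end{equation}
This is clear on $U_{\omega,j}$ for $j<|\omega|$. For $j=|\omega|$ both sides vanish, because $|\omega'|\le|\omega|+1$.

Let the sources $X_{r,j}$ be independent coordinates with values in $V$, and put
\[
\begin{aligned}
A^\theta_{r,j}&=X_{r,j}\bmod V_\theta, & K_{r,j}&=X_{r,j}-TX_{r,j-1},\\
Q_{r,j}&=X^{\out}_j-T\Phi X^{\inn}_{j-1},\qquad & \bar Q_r&=X^{\out}_0-\Phi X^{\inn}_0 .
\end{aligned}
\]
Let $Y$ consist of the components of the fourteen vectors $X_{r,0}$ in $V_\diamond$. The capacities are respected, since $\dim V_\star=L$, and $\rk(Y)=14\,\nu(\gamma^0)\le\beta$.

The dependencies (D1), (D2) and (D7) are immediate, and (D3) holds because $T$ maps $V_\circ$ and $V_\star$ into $V_\circ$. By \eqref{eq:commute},
\[
K^{\out}_{j+1}=Q_{r,j+1}-TQ_{r,j}+T\Phi K^{\inn}_j,\qquad K^{\out}_1=Q_{r,1}-T\bar Q_r,
\]
which gives (D4).

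For (D5), let $\mathbf t=(\theta',\theta'',\theta''')$ be an admissible triple. The pattern $C_{r,j}(\mathbf t)$ determines $X_{r,j}$ modulo
\[
V_{\mathbf t}=V_{\theta'}\cap T^{-1}V_{\theta''}\cap T^{-2}V_{\theta'''} .
\]
This space is the sum of those $U_{w,i}$ for which $(w_i,w_{i+1},w_{i+2})=\mathbf t$. Here admissibility takes care of the last summand of each word, which is blank and is killed by $T$. It follows that $T\Phi$ maps $V_{\mathbf t}$, placed in any factor, into $V_{f(\mathbf t)}^q$. If $\mathbf t$ begins with an initial letter, then only $i=0$ occurs, and $\Phi$ maps $V_{\mathbf t}$ into $V^q_{f_0(\mathbf t)}$. Since $X_j^{\out}=Q_{r,j}+T\Phi X^{\inn}_{j-1}$ and $X^{\out}_0=\bar Q_r+\Phi X^{\inn}_0$, both parts of (D5) follow.

Finally, the right side of (D6) determines $X^{\inn}_0$ modulo the kernel of $\Phi$ on $V_{\theta_1}\times\dots\times V_{\theta_p}$. This kernel is zero except for the space of the last configuration, whose dimension is $2^{1-\ell}L$. So all the dependencies hold with error at most $2^{1-\ell}$. This proves (V2), and with it Proposition \ref{pro:machine}. $\square$

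\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
From an approximation of $4^k\alpha$ to within $1/2$ we compute, in polynomial time, an integer $n_k$ with $1\le4^k\alpha-n_k\le3$. Put
\[
d_k=n_{k+1}-4n_k=4(4^k\alpha-n_k)-(4^{k+1}\alpha-n_{k+1}).
\]
Then $d_k\in\{1,\dots,11\}$ and $\alpha=n_0+\sum_kd_k4^{-k-1}$. Proposition \ref{pro:machine} gives a specification with value $28(\alpha-n_0)$. Proposition \ref{pro:dilution}, applied with $M=28M'$ for a large integer $M'$, gives a demand system with
\[
\tau=\tau_{\lin}=R+(\alpha-n_0)/M'.
\]
By Theorem \ref{thm:reduction} there are an access structure $\Gamma$ and positive integers $u',v'$ with
\[
\sigma(\Gamma)=\lambda(\Gamma)=\frac{\alpha-n_0+M'(R+u')}{M'v'}.\qedhere
\]
\end{proof}

Corollary \ref{cor:fields} follows by taking for $\alpha$ a generator of the number field, or the number $\pi$.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
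Given a Turing machine, put $d_k=2$ if it has not halted within $k$ steps and $d_k=1$ otherwise. Then $\alpha=\sum_kd_k4^{-k-1}$ is at most $2/3$, with equality exactly when the machine never halts.

From the given machine we can compute a machine as in Section \ref{sec:machine} for this sequence, together with a polynomial bound on $t_k$. From these we compute $N$, the specification and a valid constant $\Lambda$, and then $\Gamma$, $u$ and $v$ with $\sigma(\Gamma)=(\alpha+u)/v$. Thus $\sigma(\Gamma)\ge(2/3+u)/v$ if and only if the given machine never halts. For the opposite inequality, exchange the digits $1$ and $2$ and replace $2/3$ by $1/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, Index coding with side information, \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem{Beimel} A. Beimel, Secret-sharing schemes: a survey, in \emph{Coding and Cryptology}, Lecture Notes in Comput. Sci. 6639, Springer, 2011.

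\bibitem{BL} A. Beimel and N. Livne, On matroids and nonideal secret sharing, \emph{IEEE Trans. Inform. Theory} 54 (2008).

\bibitem{BLP} A. Beimel, N. Livne and C. Padr\'o, Matroids can be far from ideal secret sharing, in \emph{Theory of Cryptography}, Lecture Notes in Comput. Sci. 4948, Springer, 2008.

\bibitem{CGHU} J.-R. Chazottes, J.-M. Gambaudo, M. Hochman and E. Ugalde, On the finite-dimensional marginals of shift-invariant measures, arXiv:1011.2442.

\bibitem{Csirmaz} L. Csirmaz, The size of a share must be large, \emph{J. Cryptology} 10 (1997).

\bibitem{Cube} L. Csirmaz, Secret sharing on the $d$-dimensional cube, \emph{Des. Codes Cryptogr.} 74 (2015).

\bibitem{CT} L. Csirmaz and G. Tardos, Optimal information rate of secret sharing schemes on trees, \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{EEL} M. Effros, S. El Rouayheb and M. Langberg, An equivalence between network coding and index coding, \emph{IEEE Trans. Inform. Theory} 61 (2015).

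\bibitem{FKMP} O. Farr\`as, T. Kaced, S. Mart\'{\i}n and C. Padr\'o, Improving the linear programming technique in the search for lower bounds in secret sharing, \emph{IEEE Trans. Inform. Theory} 66 (2020).

\bibitem{KY} L. K\"uhne and G. Yashfe, On entropic and almost multilinear representability of matroids, arXiv:2206.03465.

\bibitem{Li} C. T. Li, Undecidability of network coding, conditional information inequalities, and conditional independence implication, \emph{IEEE Trans. Inform. Theory} 69 (2023).

\bibitem{Matus} F. Mat\'u\v{s}, Infinitely many information inequalities, in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2007.

\bibitem{MC} F. Mat\'u\v{s} and L. Csirmaz, Entropy region and convolution, \emph{IEEE Trans. Inform. Theory} 62 (2016); arXiv:1310.5957.

\bibitem{MSZ} A. Mehta, W. Slofstra and Y. Zhao, Positivity is undecidable in tensor products of free algebras, preprint, 2023.

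\bibitem{PVY} C. Padr\'o, L. V\'azquez and A. Yang, Finding lower bounds on the complexity of secret sharing schemes by linear programming, \emph{Discrete Appl. Math.} 161 (2013).

\bibitem{Stinson} D. R. Stinson, Decomposition constructions for secret-sharing schemes, \emph{IEEE Trans. Inform. Theory} 40 (1994).

\bibitem{Yashfe} G. Yashfe, On the recognition problem for limits of entropy functions, arXiv:2509.06302.

\bibitem{ZY97} Z. Zhang and R. W. Yeung, A non-Shannon-type conditional inequality of information quantities, \emph{IEEE Trans. Inform. Theory} 43 (1997).

\bibitem{ZY98} Z. Zhang and R. W. Yeung, On characterization of entropy function via information inequalities, \emph{IEEE Trans. Inform. Theory} 44 (1998).

\end{thebibliography}

\end{document}
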